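# Equivariant A-theory for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$, Malkiewich and Merling constructed a genuine $G$-spectrum $A_G(X)$ whose fixed points have a tom Dieck splitting. We extend their theorem to all compact Lie groups. Summands with finite Weyl group keep their form, and the others acquire a twist by the adjoint representation. We show that the unmodified formula is impossible for groups of positive dimension. We also show that the stabilization of $A_G$ with respect to representation spheres is equivariant stable homotopy. Consequently $\Sigma^\infty_+X$ splits off $A_G(X)$ as a genuine $G$-spectrum, for every compact Lie group $G$.

## 1. Introduction

### Previous results

Let $G$ be finite. Malkiewich and Merling [MM19] constructed a functor $A_G$ from $G$-spaces to genuine $G$-spectra with
$$A_G(X)^G\simeq\bigoplus_{(H)\le G}A(X^H_{hWH}),\qquad WH=N_GH/H, \tag{1.1}$$
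and likewise for each subgroup of $G$. The splitting of the fixed point spectrum is due to Rognes (unpublished) and Badzioch–Dorabiała [BD].

In [MM22] they constructed a map $\Sigma^\infty_+X\to A_G(X)$. They conjectured that it splits, with a complement that classifies stable equivariant $h$-cobordisms. Goodwillie, Igusa, Malkiewich and Merling [GIMM] proved the statement about $h$-cobordisms. Hilman and Ramzi [HR] used an equivariant Dennis trace to split $\Sigma^\infty_+X$ off a different version of equivariant $A$-theory, built from genuine parametrized spectra. Its comparison with the version built from retractive spaces is left open in [HR] and [GIMM]. The latter paper also reports unpublished work of Calle, Chan, Chedalavada and Mejia on the splitting.

All these results assume that $G$ is finite. The constructions use spectral Mackey functors on finite $G$-sets, which do not supply the dimension-shifting transfers of a compact Lie group.

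### New results

For a compact Lie group $W$ and a $W$-space $Y$, put
$$A^{\mathrm{Ad}}(W;Y)=\operatorname*{colim}_{W/F,\ F\text{ finite}}\big(S^{\mathrm{Ad}(W)}\wedge A_F(EF\times Y)\big)^F. \tag{1.2}$$
The colimit is over the category of $W$-orbits with finite isotropy; the diagram is specified in §6. For finite $W$ this is $A(Y_{hW})$. It is the analogue of the summand $\Sigma^\infty(S^{\mathrm{Ad}(W)}\wedge Y_+)_{hW}$ in tom Dieck's theorem.

For a finite group $Q$ and a $Q$-space $Y$, put
$$P_Q(Y)=\operatorname{cofib}\Big(\operatorname*{colim}_{Q/L,\ L\ne Q}A(Y_{hL})\to A(Y_{hQ})\Big). \tag{1.3}$$
In particular $P_1(Y)=A(Y)$.

**Theorem A.** *For every compact Lie group $G$ there is a functor $A_G$ from $G$-spaces to genuine $G$-spectra with the following properties.*

1. *For finite $G$ it is the Malkiewich–Merling functor. For closed $H\le G$ we have $\operatorname{res}^G_HA_G(X)\simeq A_H(X)$. The family $(A_G)$ is the initial theory, in the sense of §3, that extends the one for finite groups.*
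2. *There is a natural equivalence, indexed by conjugacy classes of closed subgroups,*
$$A_G(X)^G\simeq\bigoplus_{(H),\ WH\text{ finite}}A(X^H_{hWH})\ \oplus\bigoplus_{(H),\ WH\text{ infinite}}A^{\mathrm{Ad}}(WH;X^H).$$
*By (1), the corresponding formula holds for the fixed points of every closed subgroup.*
3. *The geometric fixed points are $\Phi^HA_G(X)\simeq\bigoplus_JP_{H/J}(X^J)$, where $J$ runs through the open normal subgroups of $H$. In particular $\Phi^HA_G(X)\simeq A(X^H)$ for connected $H$.*

For a pointed $G$-space $Y$, write $\widetilde A_G(Y)=\operatorname{cofib}(A_G(*)\to A_G(Y))$.

**Theorem B.** *Let $G$ be a compact Lie group, and let $V_1\subset V_2\subset\cdots$ exhaust a complete $G$-universe. The unit $\iota\colon\Sigma^\infty_+\to A_G$ induces an equivalence*
$$\Sigma^\infty Y\xrightarrow{\ \simeq\ }\operatorname*{colim}_nS^{-V_n}\wedge\widetilde A_G(S^{V_n}\wedge Y)$$
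*for every pointed $G$-space $Y$. With $\mathrm{Wh}_G=\operatorname{cofib}(\iota)$, there is therefore a splitting of genuine $G$-spectra, natural in $X$,*
$$A_G(X)\simeq\Sigma^\infty_+X\oplus\mathrm{Wh}_G(X).$$

For finite $G$ this gives the splitting conjectured in [MM22], directly for the $K$-theory of retractive spaces.

The next theorem shows that (1.1) has to be modified in positive dimension.

**Theorem C.**

1. *Let $E$ be a genuine spectrum for the circle group $\mathbb T$, and let $p$ be an odd prime. If $\operatorname{res}_{C_p}E\simeq A_{C_p}(*)$, then $\pi_1(E^{\mathbb T})$ surjects onto $\mathbb Z/p$. Consequently, if $\dim G>0$, no genuine $G$-spectrum restricts to $A_F(*)$ at every finite subgroup $F$ and satisfies (1.1) for $X=*$ at every closed subgroup. The same holds with a product in place of the sum.*
2. *There is a second theory $\widehat A$, defined for all compact Lie groups and agreeing with $A$ on finite groups, such that the right side of (1.1) is a natural retract of $\widehat A_G(X)^G$.*

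### Methods and scope

The extension procedure in §3 is modelled on Schwede's left induced global spectra [Sch, §4.5] and uses the framework of Linskens–Nardin–Pol [LNP]. The proof of Theorem A(2) follows tom Dieck's induction over families [tD]. Since $A_G$ is not excisive, we use Theorem A(3) in place of excision. Splitting $A$-theory by stabilizing it is Waldhausen's idea [W79, W87].

"The Malkiewich–Merling functor" means the spectral Mackey functor $G/H\mapsto\mathbf K(R^H_{hf}(X))$, on which a span acts by a restriction followed by a left adjoint of restriction. We assemble it by Barwick's unfurling [Bar]. The construction in [MM19, §4] is a strictified form of unfurling, and we do not compare the point-set machines. We make no claim about $h$-cobordisms for groups of positive dimension.

## 2. Conventions and quoted results

We use ∞-categories. Groups are compact Lie groups, subgroups are closed, and $G^\circ$ is the identity component. We write $\mathcal O_G$ for the orbit ∞-category, $\mathcal S_G$ for presheaves of spaces on it, and $\mathrm{Sp}_G$ for genuine $G$-spectra. Restriction to subgroups is often omitted from the notation.

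We use the following standard facts; see [LMS, Chapter II].

- **(E1)** The functors $\Phi^H$ preserve colimits and smash products, satisfy $\Phi^H\Sigma^\infty Y\simeq\Sigma^\infty Y^H$, and jointly detect equivalences. For a surjection $q\colon G\to Q$ we have $\Phi^Gq^*\simeq\Phi^Q$, compatibly with composition. The functors $(-)^H$ also preserve colimits.
- **(E2)** Let $q\colon N\to W$ be a surjection with kernel $H$. Let $\widetilde E[H]$ be the pointed $N$-space whose $K$-fixed points are $S^0$ if $K\supseteq H$ and a point otherwise. Then $E^W\to(\widetilde E[H]\wedge q^*E)^N$ is an equivalence for all $E\in\mathrm{Sp}_W$.
- **(E3)** For $N\le G$ and $L=T_{eN}(G/N)$, there is a natural Wirthmüller equivalence $(\operatorname{ind}_N^GD)^G\simeq(S^L\wedge D)^N$. There is a natural Adams equivalence $(EW_+\wedge E)^W\simeq(S^{\mathrm{Ad}(W)}\wedge E)_{hW}$.

Let $\mathrm{Glo}$ be the ∞-category of compact Lie groups with mapping spaces $\operatorname{Hom}(K,G)_{hG}$. We use the following from [LNP]. Surjections and injections form a factorization system on $\mathrm{Glo}$. The injections span a full subcategory of $\mathrm{Glo}_{/G}$ equivalent to $\mathcal O_G$. The assignments $G\mapsto\mathcal S_G$ and $G\mapsto\mathrm{Sp}_G$ are functors on $\mathrm{Glo}^{op}$, and $\Sigma^\infty_+$ is natural.

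Let $\mathbf K$ be connective algebraic $K$-theory. For a small ∞-category $I$, put $\operatorname{Perf}(I)=\operatorname{Fun}(I^{op},\mathrm{Sp})^\omega$. This is covariant in $I$ by left Kan extension. For a space $Y$, put $A(Y)=\mathbf K(\operatorname{Perf}Y)$. As in [MM19], this is the finitely dominated version of $A$-theory. We use two results of Waldhausen.

- **(W1)** [W78, W85] The functor $A$ preserves coproducts and filtered colimits. It takes $k$-connected maps to $k$-connected maps for $k\ge2$. If $Y$ is simply connected, then $\pi_1A(Y)=\mathbb Z/2$.
- **(W2)** [W79, W87] For pointed $Y$, the unit induces an equivalence $\Sigma^\infty Y\to\operatorname{colim}_k\Sigma^{-k}\widetilde A(\Sigma^kY)$.

## 3. Extending theories from finite groups

Put $\mathcal B=\mathrm{Glo}^{op}$. Let $\mathbf S\to\mathcal B$ and $\mathbf{Sp}\to\mathcal B$ be the cocartesian fibrations with fibres $\mathcal S_G$ and $\mathrm{Sp}_G$. A morphism $(G,X)\to(K,Y)$ of $\mathbf S$ consists of a homomorphism $\alpha\colon K\to G$ and a map $\alpha^*X\to Y$.

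A *pretheory* is a functor $\Theta\colon\mathbf S\to\mathbf{Sp}$ over $\mathcal B$. It consists of functors $\Theta_G\colon\mathcal S_G\to\mathrm{Sp}_G$ and coherent structure maps
$$\alpha^*\Theta_G(X)\to\Theta_K(\alpha^*X).$$
It is a *theory* if these maps are equivalences for injective $\alpha$. No excision is assumed. A *finite theory* is the same structure defined only on finite groups.

Put $\phi\Theta(G,X)=\Phi^G\Theta_G(X)$. By (E1), a surjection $q\colon G\to Q$ and a map $q^*Y\to X$ induce an *inflation map*
$$\phi\Theta(Q,Y)\to\phi\Theta(G,X).$$
Inflation maps are compatible with composition.

A map of pretheories is a *$\phi$-equivalence* if it is an equivalence on every $\phi\Theta(G,X)$. For a theory we have $\Phi^H\Theta_G(X)\simeq\phi\Theta(H,X)$. Hence a $\phi$-equivalence between theories, or between finite theories, is an equivalence.

We will show that every pretheory can be turned into a theory without changing $\phi$. First fix $G$. Let $\mathcal L_G$ be the ∞-category of all sections of $\mathbf{Sp}$ over $\mathcal O_G^{op}$. An object $s$ consists of spectra $s_H\in\mathrm{Sp}_H$ and coherent maps $f^*s_K\to s_H$ for $f\colon G/H\to G/K$. This category is presentable and stable, with pointwise limits and colimits.

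The functor $\mathrm{Sp}_G\to\mathcal L_G$ given by $E\mapsto(\operatorname{res}_HE)_H$ is the inclusion of the cocartesian sections. It preserves limits and colimits, so it has a left adjoint $\lambda_G$.

**Lemma 3.1.** *For all $s\in\mathcal L_G$ and $H\le G$, the unit induces an equivalence $\Phi^Hs_H\to\Phi^H\lambda_Gs$. Also, for $K\le G$ and $D\in\mathrm{Sp}_K$, the canonical map*
$$\operatorname*{colim}_{f\in(G/K)^H}\Phi^Hf^*D\to\Phi^H\operatorname{ind}_K^GD \tag{3.1}$$
*is an equivalence.*

*Proof.* Evaluation at $G/K$ has a left adjoint $\ell_K$, given by relative left Kan extension:
$$(\ell_KD)_H=\operatorname*{colim}_{f\in(G/K)^H}f^*D.$$
Comparing right adjoints gives $\lambda_G\ell_K\simeq\operatorname{ind}_K^G$. Thus (3.1) is the case $s=\ell_KD$ of the first assertion.

Both sides of the first assertion preserve colimits in $s$. The objects $\ell_K\Sigma^\infty_+Y$, for $K$-spaces $Y$, generate $\mathcal L_G$ under colimits and shifts. So it suffices to treat these objects.

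The functor $\Sigma^\infty_+$ commutes with colimits, restriction and induction. The unit at $H$ is therefore $\Sigma^\infty_+$ of the map
$$\operatorname*{colim}_{f\in(G/K)^H}f^*Y\to G\times_KY.$$
Here $f^*Y$ is the fibre of the bundle $G\times_KY\to G/K$ over $f$. So this map is the inclusion of the preimage of $(G/K)^H$. It is an equivalence on $H$-fixed points. ∎

**Proposition 3.2.** *There is a functor $\Lambda$ from pretheories to theories and a natural $\phi$-equivalence $\Theta\to\Lambda\Theta$. This exhibits $\Lambda$ as left adjoint to the inclusion of theories.*

*Proof.* The formula will be
$$(\Lambda\Theta)_G(X)=\lambda_G\big(G/H\mapsto\Theta_H(X)\big).$$
We must make it coherent in $G$.

Let $\mathcal L'_G$ be the category of sections of $\mathbf{Sp}$ over $\mathcal B_{G/}=(\mathrm{Glo}_{/G})^{op}$. It is functorial in $G\in\mathcal B$ by precomposition. Let $\mathbf L'\to\mathcal B$ be the associated cocartesian fibration. A functor $\mathcal C\to\mathbf L'$ over $\mathcal B$ is the same as a functor
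$$\mathcal C\times_{\mathcal B}\operatorname{Ar}(\mathcal B)\to\mathbf{Sp}$$
over the target projection, where the fibre product uses the source projection; see [HTT, Corollary 3.2.2.12] and [GHN, §7]. Evaluation at identity arrows gives $\epsilon\colon\mathbf L'\to\mathbf{Sp}$.

Cocartesian transport in $\mathbf S$, followed by $\Theta$, defines a functor
$$\Theta'\colon\mathbf S\to\mathbf L',\qquad(G,X)\mapsto\big((\beta\colon H\to G)\mapsto\Theta_H(\beta^*X)\big).$$
It preserves cocartesian edges, and $\epsilon\Theta'\simeq\Theta$.

The inclusion $\mathcal O_G\subset\mathrm{Glo}_{/G}$ has a left adjoint, which sends a homomorphism to its image. Relative left Kan extension therefore identifies $\mathcal L_G$ with the full subcategory of $\mathcal L'_G$ of sections that are cocartesian over surjections. This condition is stable under precomposition. We obtain full inclusions
$$\mathbf{Sp}\subset\mathbf L\subset\mathbf L'$$
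that preserve cocartesian edges, and $\epsilon$ restricts to the identity on $\mathbf{Sp}$. Transport in $\mathbf L$ along $\alpha\colon K\to G$ is given by
$$(\alpha^*s)_H=(\alpha|_H)^*s_{\alpha(H)}. \tag{3.2}$$

The second inclusion has fibrewise right adjoints, given by restriction to $\mathcal O_G^{op}$. They assemble to a relative right adjoint $r$, by the dual of [HA, Proposition 7.3.2.6]. The functor $r$ preserves cocartesian edges over injections, because a composite of injections is an injection.

The first inclusion has the fibrewise left adjoints $\lambda_G$. By Lemma 3.1, $\lambda_G$ inverts exactly the maps that are equivalences on all $\Phi^Hs_H$. By (3.2) and (E1), every $\alpha^*$ preserves such maps. Hence $\lambda_K\alpha^*\simeq\alpha^*\lambda_G$. The $\lambda_G$ therefore assemble to a relative left adjoint $\lambda$ that preserves cocartesian edges [HA, Proposition 7.3.2.11].

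Put $\Lambda\Theta=\lambda r\Theta'$. It preserves cocartesian edges over injections, so it is a theory. Applying $\epsilon$ to the counit of $r$ and the unit of $\lambda$ gives
$$\Theta\xleftarrow{\ \simeq\ }\epsilon r\Theta'\to\Lambda\Theta.$$
The resulting map $\eta_\Theta$ is a $\phi$-equivalence by Lemma 3.1. Thus $\eta_{\Lambda\Theta}$ and $\Lambda\eta_\Theta$ are $\phi$-equivalences between theories, hence equivalences. The adjunction follows from [HTT, Proposition 5.2.7.4]. ∎

**Corollary 3.3.** *Restriction from theories to finite theories has a left adjoint $\operatorname{Ext}$. The theory $\operatorname{Ext}\Theta$ agrees with $\Theta$ on finite groups, and the inflation maps*
$$\phi\Theta(\pi_0G,X^{G^\circ})\to\phi(\operatorname{Ext}\Theta)(G,X)$$
*are equivalences. The theory $\Sigma^\infty_+$ is the extension of its restriction to finite groups.*

*Proof.* Let $\pi\colon G\to\pi_0G$ be the projection. Every homomorphism from $G$ to a finite group factors uniquely through $\pi$. On spaces, $\pi^*$ is left adjoint to $(-)^{G^\circ}$. So the part of $\mathbf S$ over finite groups is coreflective, with coreflection $(G,X)\mapsto(\pi_0G,X^{G^\circ})$.

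The relative left Kan extension of $\Theta$ is thus the pretheory
$$\Theta^\sharp_G(X)=\pi^*\Theta_{\pi_0G}(X^{G^\circ}).$$
Put $\operatorname{Ext}\Theta=\Lambda\Theta^\sharp$. This is a composite of left adjoints. The two stated properties hold for $\Theta^\sharp$, and they pass to $\Lambda\Theta^\sharp$ along the $\phi$-equivalence. Finally, $\pi^*\Sigma^\infty_+X^{G^\circ}\to\Sigma^\infty_+X$ is a $\phi$-equivalence, which proves the last claim. ∎

## 4. The construction of $A_G$

For a $G$-space $X$, put $\Pi_GX=(\mathcal O_G)_{/X}$. Presheaves on $\Pi_GX$ are $G$-spaces over $X$. The next lemma is a form of Lück's splitting for EI-categories [Lü, §10]; compare [BD].

**Lemma 4.1.** *The inclusion of the maximal subgroupoid of $\Pi_GX$ induces an equivalence*
$$\bigoplus_{(H)\le G}A(X^H_{hWH})\simeq A\big((\Pi_GX)^\simeq\big)\to\mathbf K(\operatorname{Perf}\Pi_GX).$$

*Proof.* The maximal subgroupoid is $\coprod_{(H)}X^H_{hWH}$. Every endomorphism of an orbit of a compact Lie group is invertible, so the same holds in $\Pi_GX$. We show that $A(I^\simeq)\to\mathbf K(\operatorname{Perf}I)$ is an equivalence for any $I$ with this property.

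Both sides commute with filtered unions of full subcategories. So we may assume that $I$ has finitely many isomorphism classes, and induct on their number. If there is at most one, $I$ is a groupoid.

In general, the classes are partially ordered by the existence of morphisms. Let $I_0$ be the full subcategory on a minimal class, and let $I_1$ be its complement. There are no morphisms from $I_1$ to $I_0$. Hence $\operatorname{Perf}I_0$ and $\operatorname{Perf}I_1$ are thick subcategories that generate $\operatorname{Perf}I$, and all mapping spectra from the second to the first vanish. They form a semiorthogonal decomposition. Additivity gives
$$\mathbf K(\operatorname{Perf}I_0)\oplus\mathbf K(\operatorname{Perf}I_1)\simeq\mathbf K(\operatorname{Perf}I),$$
which completes the induction. ∎

For finite $G$, the Waldhausen category $R^G_{hf}(X)$ of [MM19] models the compact pointed presheaves on $\Pi_GX$. Stabilization induces an equivalence
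$$\mathbf K(R^G_{hf}(X))\simeq\mathbf K(\operatorname{Perf}\Pi_GX).$$
Indeed, inverting suspension does not change $K$-theory, and idempotent completion can only enlarge $K_0$. Lemma 4.1 reduces surjectivity on $K_0$ to the nonequivariant case.

### The Mackey functors

Let $\mathbb F_G$ be the category of finite continuous $G$-sets, that is, finite $\pi_0G$-sets. Let $\operatorname{Mack}(G)$ be the category of functors $\operatorname{Span}(\mathbb F_G)\to\mathrm{Sp}$ that preserve finite products. It is functorial in $G\in\mathcal B$ through the left adjoints of precomposition with $\alpha^*$.

By the Guillou–May theorem [GM], $\operatorname{Mack}(G)\simeq\mathrm{Sp}_{\pi_0G}$. We use the form in [CMNN, Appendix A]: for a finite group, the canonical symmetric monoidal functor from pointed $G$-spaces to $\operatorname{Mack}(G)$ is the universal inversion of the representation spheres. This makes the equivalence natural in the group and compatible with $\Sigma^\infty_+$.

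For $(G,X)\in\mathbf S$, let $\mathcal C(G,X)$ be the category of diagrams $T\leftarrow S\to X$, with $T\in\mathbb F_G$ and $S$ a compact object of $\mathcal S_G$. The projection to $\mathbb F_G$ is a cartesian and cocartesian fibration. Its transports are pullback and postcomposition, and they satisfy the Beck–Chevalley condition.

By unfurling [Bar, §11], the spans in $\mathcal C(G,X)$ with cartesian backward leg form a cocartesian fibration over $\operatorname{Span}(\mathbb F_G)$. Its fibre over $T$ is $(\mathcal S_G^\omega)_{/T\times X}$.

This construction is functorial in $(G,X)\in\mathbf S$, through functors that preserve cocartesian edges. To see this, note that $\alpha^*$ preserves pullbacks and colimits. It also preserves compact objects, since restricted orbits are compact smooth manifolds and hence finite equivariant CW-complexes [Ill].

All the functors between fibres preserve finite colimits. We may therefore straighten and apply $\mathcal D\mapsto\mathbf K((\operatorname{Ind}\mathcal D\otimes\mathrm{Sp})^\omega)$. This gives Mackey functors
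$$M_G(X)(T)=\mathbf K\big(\operatorname{Perf}\Pi_G(T\times X)\big),$$
with coherent maps $M_G(X)(T)\to M_K(\alpha^*X)(\alpha^*T)$. Their adjoints are coherent structure maps $\alpha^*M_G(X)\to M_K(\alpha^*X)$.

If $K\le G$ is open, the structure map is an equivalence. In this case restriction of Mackey functors is precomposition with $G\times_K-$. At a finite $K$-set $T$, the structure map is induced by the equivalence
$$(\mathcal S_G)_{/(G\times_KT)\times X}\simeq(\mathcal S_K)_{/T\times X}$$
that takes the fibre over $eK$.

In particular, on finite groups $M$ is a finite theory. It is the Malkiewich–Merling functor.

**Definition 4.2.** Put $A=\operatorname{Ext}(M|_{\text{finite groups}})$. Explicitly,
$$A_G(X)=\lambda_G\big(G/H\mapsto\pi^*M_{\pi_0H}(X^{H^\circ})\big).$$

Corollary 3.3 proves Theorem A(1).

The objects $T\xleftarrow{=}T\to X$ give maps $\operatorname{Map}_G(T,X)\to\Omega^\infty M_G(X)(T)$. They are natural under pullback in $T$ and under morphisms of $\mathbf S$. By adjunction they define a map of finite theories $\Sigma^\infty_+\to M$. Applying $\operatorname{Ext}$ gives a map of theories
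$$\iota\colon\Sigma^\infty_+\to A.$$
For the trivial group it is the usual unit.

## 5. Geometric fixed points

For a theory $\Theta$ and a finite group $Q$, put $P^\Theta_Q(Y)=\phi\Theta(Q,EQ\times Y)$. Call $\Theta$ *decomposable* if it satisfies the following two conditions.

- Each $\Theta_G$ preserves filtered colimits and sends $\varnothing$ to $0$.
- For all $(H,X)$, the inflation maps give an equivalence
$$\bigoplus_{J\trianglelefteq H\text{ open}}P^\Theta_{H/J}(X^J)\to\phi\Theta(H,X). \tag{5.1}$$

The sum in (5.1) is finite. The map is natural in $X$ and in isomorphisms of pairs $(H,X)$. The theory $\Sigma^\infty_+$ is decomposable, with only the term $J=H$ contributing.

**Proposition 5.1.** *The theory $A$ is decomposable, and $P^A_Q$ is the functor $P_Q$ of (1.3).*

*Proof.* **Step 1: geometric fixed points of Mackey functors.** Let $F$ be finite and $E\in\operatorname{Mack}(F)$. Let $Z\mapsto E\langle Z\rangle$ be the colimit-preserving functor on $\mathcal S_F$ that extends the covariant part of $E$. Self-duality of finite $F$-sets gives $E\langle Z\rangle\simeq(Z_+\wedge E)^F$. Hence
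$$\Phi^FE\simeq\operatorname{cofib}\big(E\langle E\mathcal P_F\rangle\to E\langle*\rangle\big), \tag{5.2}$$
where $\mathcal P_F$ is the family of proper subgroups.

Let $q\colon F\to Q$ be surjective. A map $u\colon q^*E\to E'$ gives natural maps $E\langle Z\rangle\to E'\langle q^*Z\rangle$. Together with the map $q^*E\mathcal P_Q\to E\mathcal P_F$, they induce a map $\Phi^QE\to\Phi^FE'$ of the cofibres (5.2).

We claim that this map is $\Phi^Fu$, up to an equivalence of its source. By naturality it suffices to show that it is an equivalence when $u$ is the identity of $q^*E$. Both sides preserve colimits in $E$. Both vanish on $\Sigma^\infty_+Q/L$ for $L\ne Q$. On the sphere, the map is a self-map of $\mathbb S$ that preserves $1$. This proves the claim.

**Step 2: finite groups.** For $J\le F$, let $h_J$ be the colimit-preserving functor on $WJ$-spaces whose value on a finite $WJ$-set $T$ is $A((T\times X^J)_{hWJ})$. The equivalence of Lemma 4.1 is natural, and $Z\mapsto Z^J$ preserves colimits. Therefore
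$$A_F(X)\langle Z\rangle\simeq\bigoplus_{(J)}h_J(Z^J). \tag{5.3}$$
For a free space only $J=1$ contributes, so (5.2) gives $P^A_Q=P_Q$. In general it gives
$$\Phi^FA_F(X)\simeq\bigoplus_{(J)}\operatorname{cofib}\big(h_J((E\mathcal P_F)^J)\to h_J(*)\big).$$

If $J$ is not normal, every subgroup of $N_FJ$ is proper in $F$. Then $(E\mathcal P_F)^J$ is $WJ$-contractible, and the term for $J$ vanishes.

If $J$ is normal, let $q\colon F\to Q=F/J$ be the projection. Inflation identifies the groupoid $\Pi_Q(EQ\times T\times X^J)$ with the subcategory of $\Pi_F(q^*T\times X)$ on the orbits isomorphic to $F/J$. This identification is natural in the finite $Q$-set $T$. Hence
$$A_Q(EQ\times X^J)\langle Z\rangle\to A_F(X)\langle q^*Z\rangle$$
is the inclusion of the summand $h_J(Z)$ in (5.3). Moreover, $q^*E\mathcal P_Q\to E\mathcal P_F$ induces an equivalence of $Q$-spaces on $J$-fixed points. By Step 1, inflation maps $P_Q(X^J)$ by an equivalence onto the term for $J$. This proves (5.1) for finite groups.

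**Step 3: all groups.** Open normal subgroups of $H$ correspond to normal subgroups of $\pi_0H$. So (5.1) for $H$ follows from Step 2, Corollary 3.3 and transitivity of inflation.

By (W1) and (1.3), each $P_Q$ preserves filtered colimits and sends $\varnothing$ to $0$. By (5.1) and (E1), the same holds for $A_G$. ∎

This proves Theorem A(3).

## 6. The tom Dieck splitting

For $N\le G$ and $D\in\mathrm{Sp}_N$, the inclusion $S^0\to S^L$ and (E3) give a natural map
$$D^N\to(S^L\wedge D)^N\simeq(\operatorname{ind}_N^GD)^G. \tag{6.1}$$
For a $G$-spectrum $E$, composing with the counit gives the transfer $\operatorname{tr}\colon E^N\to E^G$.

Let $\Theta$ be a theory and $H\le G$. Write $N=N_GH$, $q\colon N\to W=N/H$ and $Y=EW\times X^H$. Put $S_H(X)=\Theta_W(Y)^W$, and define
$$\tau_H\colon S_H(X)\to(q^*\Theta_W(Y))^N\to\Theta_N(q^*Y)^N\to\Theta_G(X)^N\xrightarrow{\operatorname{tr}}\Theta_G(X)^G.$$
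This map is natural in $X$ and in $\Theta$.

**Theorem 6.1.** *If $\Theta$ is decomposable, then*
$$\tau=(\tau_H)\colon\bigoplus_{(H)\le G}\Theta_{WH}(EWH\times X^H)^{WH}\to\Theta_G(X)^G$$
*is an equivalence.*

*Proof.* Well-order the conjugacy classes of subgroups first by dimension and then by number of components, breaking ties by any well-order. A proper subgroup of $H$ precedes $H$. So every initial segment $\mathcal F$ is a family.

Put $X_{\mathcal F}=E\mathcal F\times X$. Then $S_H(X_{\mathcal F})$ is $S_H(X)$ if $H\in\mathcal F$, and is zero otherwise. We prove by transfinite induction on $\mathcal F$ that $\tau$ is an equivalence for $X_{\mathcal F}$. For the empty family both sides vanish. Limit stages follow because both sides preserve filtered colimits.

For a successor $\mathcal F'=\mathcal F\cup(H)$, replace $X$ by $X_{\mathcal F'}$. Put
$$C=\operatorname{cofib}\big(\Theta_G(X_{\mathcal F})\to\Theta_G(X)\big).$$
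By the inductive hypothesis, it suffices to show that $S_H(X)\to\Theta_G(X)^G\to C^G$ is an equivalence. With $N$, $W$ and $Y$ as above, put
$$D=\operatorname{cofib}\big(\Theta_N(E\mathcal F\times q^*Y)\to\Theta_N(q^*Y)\big).$$
The map $q^*Y\to X$ induces $D\to\operatorname{res}_NC$. By naturality of (6.1), the map in question factors as
$$S_H(X)\xrightarrow{a}D^N\xrightarrow{b}(\operatorname{ind}_N^GD)^G\xrightarrow{c}C^G.$$

We first compute geometric fixed points using (5.1). Passing to the cofibre removes the terms with $J\in\mathcal F$. The terms with empty $J$-fixed points vanish. So for $K\le G$,
$$\Phi^KC\simeq\bigoplus_{\substack{J\trianglelefteq K\text{ open}\\ J\text{ conjugate to }H\text{ in }G}}P^\Theta_{K/J}(X^J). \tag{6.2}$$
The space $(q^*Y)^J$ is empty unless $J\le H$, and all proper subgroups of $H$ lie in $\mathcal F$. So for $K\le N$,
$$\Phi^KD\simeq\begin{cases}P^\Theta_{K/H}(Y)\simeq P^\Theta_{K/H}(X^H)&\text{if $H$ is an open subgroup of $K$,}\\0&\text{otherwise.}\end{cases} \tag{6.3}$$
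In the first case, $\Phi^KD\to\Phi^KC$ is the inclusion of the term $J=H$.

**The map $a$.** Let $H\le K\le N$. On $\Phi^K$, the map $q^*\Theta_W(Y)\to D$ is the map $\phi\Theta(K/H,Y)\to\Phi^KD$ induced by inflation. Recall that $Y$ is free. If $K/H$ is finite, this map is the equivalence (6.3). If $K/H$ is infinite, its source vanishes by (5.1) and its target vanishes by (6.3).

Also $\Phi^KD=0$ whenever $K\not\supseteq H$. By (E1), both maps
$$\widetilde E[H]\wedge q^*\Theta_W(Y)\to\widetilde E[H]\wedge D\leftarrow D$$
are equivalences. So $a$ is an equivalence by (E2).

**The map $b$.** Since $(G/H)^H=N/H$, the Lie algebras satisfy $(\mathfrak g/\mathfrak h)^H=\mathfrak n/\mathfrak h$. Taking $H$-invariants of representations is exact, so $L=\mathfrak g/\mathfrak n$ has $L^H=0$. Thus $L^K=0$ whenever $\Phi^KD\ne0$. By (E1), $D\to S^L\wedge D$ is an equivalence, and hence so is $b$.

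**The map $c$.** We show that $\operatorname{ind}_N^GD\to C$ is an equivalence on each $\Phi^K$. By (3.1),
$$\Phi^K\operatorname{ind}_N^GD\simeq\operatorname*{colim}_{gN\in(G/N)^K}\Phi^{g^{-1}Kg}D.$$
The points $gN$ of $(G/N)^K$ correspond bijectively to the conjugates $J=gHg^{-1}$ that are normalized by $K$. By (6.3), the value at such a point vanishes unless $J$ is an open subgroup of $K$.

In that case the point is isolated in the manifold $(G/N)^K$, because its tangent space is
$$(T_{gN}G/N)^K\subset(T_{gN}G/N)^J\cong L^H=0.$$
So the colimit is a direct sum, indexed by the same subgroups $J$ as (6.2).

On the term for $J$, the map to $\Phi^KC$ is $\Phi^{g^{-1}Kg}D\to\Phi^{g^{-1}Kg}C$ followed by conjugation by $g$. The first map is the inclusion of the term for $H$. Conjugation carries that term to the term for $J$, by naturality of (5.1) in isomorphisms of pairs. Hence $c$ is an equivalence. ∎

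**Proof of Theorem A(2).** Apply Theorem 6.1 to $A$, using Proposition 5.1. It remains to identify $E^W$ for $E=A_W(EW\times Y)$, where $Y$ is any $W$-space.

By (5.1), $\Phi^KE=0$ for every infinite $K\le W$. Let $\mathcal Fin$ be the family of finite subgroups of $W$. Then
$$E\simeq E\mathcal Fin_+\wedge E\simeq\operatorname*{colim}_{W/F,\ F\text{ finite}}\operatorname{ind}_F^WA_F(EF\times Y).$$
Take $W$-fixed points of this diagram. By (E3) its terms become those of (1.2), and this is the diagram meant there. Hence $E^W\simeq A^{\mathrm{Ad}}(W;Y)$. If $W$ is finite, Lemma 4.1 gives $E^W\simeq A(Y_{hW})$. ∎

**Example 6.2.** Let $W$ be a torus of dimension $d$, and let $W[m]$ be its $m$-torsion subgroup. Then $E\mathcal Fin=\operatorname{colim}_mE(W/W[m])$, with the integers $m$ ordered by divisibility. The projection formula and the Adams equivalence for $W/W[m]$ give
$$A^{\mathrm{Ad}}(W;Y)\simeq\Sigma^d\operatorname*{colim}_mA(Y_{hW[m]})_{h(W/W[m])}.$$
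For the circle we obtain
$$A_{\mathbb T}(*)^{\mathbb T}\simeq A(*)\oplus\bigoplus_{n\ge1}\Sigma\operatorname*{colim}_mA(BC_m)_{h(\mathbb T/C_m)}.$$

## 7. Stable equivariant A-theory

Let $\Theta$ be a theory. The maps $\operatorname{Map}_H(X,X')\to\operatorname{Map}_H(\Theta_GX,\Theta_GX')$ are natural in $G/H\in\mathcal O_G^{op}$. They form a map of mapping $G$-spaces. Applying $\operatorname{Map}_G(Z,-)$ and the Yoneda lemma gives an assembly map
$$Z_+\wedge\Theta_G(X)\to\Theta_G(Z\times X).$$
It is natural in $Z$, $X$ and $\Theta$, and it is compatible with restriction to subgroups. If $G$ acts trivially on $Z$, it is the ordinary assembly map of the functor $\Theta_G$.

For pointed $Z$ and $Y$, consider the composite $Z_+\wedge\Theta_G(Y)\to\Theta_G(Z\wedge Y)$. Taking total cofibres over the two basepoint inclusions gives
$$Z\wedge\widetilde\Theta_G(Y)\to\widetilde\Theta_G(Z\wedge Y). \tag{7.1}$$
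Put $V_0=0$, and let $U_n$ be the orthogonal complement of $V_n$ in $V_{n+1}$. The maps (7.1) for $Z=S^{U_n}$ define
$$\Theta^s_G(Y)=\operatorname*{colim}_nS^{-V_n}\wedge\widetilde\Theta_G(S^{V_n}\wedge Y).$$
For $\Theta=\Sigma^\infty_+$ the maps (7.1) are equivalences, so this colimit is $\Sigma^\infty Y$.

**Proof of Theorem B.** We show that $\iota^s\colon\Sigma^\infty Y\to A^s_G(Y)$ is an equivalence on $\Phi^H$ for each $H\le G$.

For a reduced functor $T$ from pointed $H$-spaces to spectra, put
$$T^s(Y)=\operatorname*{colim}_nS^{-V_n^H}\wedge T(S^{V_n}\wedge Y).$$
The transition maps come from ordinary assembly and the inclusion of fixed points:
$$S^{U_n^H}\wedge T(Y')\to T(S^{U_n^H}\wedge Y')\to T(S^{U_n}\wedge Y').$$
This construction is functorial in $T$ and preserves sums.

The map (7.1) is natural in the $H$-map $S^{U_n^H}\to S^{U_n}$, which is an equivalence on $H$-fixed points. Hence
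$$\Phi^H\Theta^s_G(Y)\simeq(\Phi^H\widetilde\Theta_H)^s(Y),$$
naturally in $\Theta$.

By Proposition 5.1, $\Phi^H\widetilde A_H$ is the finite sum of the functors
$$T_J(Y)=\operatorname{cofib}\big(P_{H/J}(*)\to P_{H/J}(Y^J)\big),\qquad J\trianglelefteq H\text{ open}.$$
The map $\iota$ commutes with inflation along $H\to1$. So $\Phi^H\iota$ is the ordinary unit $\Sigma^\infty Y^H\to\widetilde A(Y^H)=T_H(Y)$, followed by the inclusion of this summand. Since $\dim V_n^H\to\infty$, (W2) shows that $\Sigma^\infty Y^H\to T^s_H(Y)$ is an equivalence.

It remains to show that $T^s_J(Y)=0$ for $J\ne H$. Put $d_n=\dim V_n^J$, and take $n$ large enough that $d_n\ge3$. The map $*\to S^{V_n^J}\wedge Y^J$ is $(d_n-1)$-connected. It remains so after taking homotopy orbits by any subgroup of $H/J$.

By (W1), the cofibre of each induced map on $A$ is $d_n$-connective. Colimits and cofibres preserve this property. So by (1.3), $T_J(S^{V_n}\wedge Y)$ is $d_n$-connective. The $n$-th term of $T^s_J(Y)$ therefore has no homotopy below degree
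$$\dim V_n^J-\dim V_n^H.$$
A complete $G$-universe restricts to a complete $H$-universe. It thus contains infinitely many copies of a nontrivial irreducible representation of $H/J$. So this degree tends to infinity, and $T^s_J(Y)=0$.

Thus $\iota^s$ is an equivalence. The composite
$$A_G(X)\to\widetilde A_G(X_+)\to A^s_G(X_+)\xrightarrow{(\iota^s)^{-1}}\Sigma^\infty_+X$$
is natural in $X$. It is a retraction of $\iota$, because its first two maps are natural in the theory and are equivalences for $\Sigma^\infty_+$. ∎

Write $\mathrm{Wh}(Y)=\operatorname{cofib}(\Sigma^\infty_+Y\to A(Y))$ for the nonequivariant smooth Whitehead spectrum.

**Corollary 7.1.** *For every compact Lie group $G$, the unit $\iota$ respects the tom Dieck splittings, and*
$$\mathrm{Wh}_G(X)^G\simeq\bigoplus_{(H)}\mathrm{Wh}_{WH}(EWH\times X^H)^{WH}.$$
*If $WH$ is finite, its summand is $\mathrm{Wh}(X^H_{hWH})$.*

*Proof.* The map $\tau$ is natural in the theory, and Theorem 6.1 applies to both $\Sigma^\infty_+$ and $A$. Taking cofibres gives the formula.

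Let $W$ be finite. By the Adams equivalence and (5.3), the $W$-fixed points of $\iota$ at $EW\times Y$ are the composite
$$(\Sigma^\infty_+Y)_{hW}\to A(Y)_{hW}\to A(Y_{hW}).$$
By naturality of the unit, this is the unit of $Y_{hW}$. ∎

Now let $G$ be finite and let $X$ be a compact smooth $G$-manifold. By [WJR], $\Omega^{\infty+1}\mathrm{Wh}(Y)$ is the stable smooth $h$-cobordism space $\mathcal H^\infty(Y)$. By [GIMM, Theorem 1.1], the stable equivariant $h$-cobordism space $\mathcal H_G^{\mathcal U}(X)$ is $\prod_{(H)}\mathcal H^\infty(X^H_{hWH})$. The complement in Theorem B therefore satisfies $\Omega^{\infty+1}\mathrm{Wh}_G(X)^G\simeq\mathcal H_G^{\mathcal U}(X)$, as predicted in [MM22].

## 8. The unmodified formula

**Proof of Theorem C(1).** Put $C=C_p$. The structure map of $A$ along $C\to1$ is an equivalence on underlying spectra. So the underlying spectrum with $C$-action of $A_C(*)$, and hence of $E$, is $A(*)$ with the trivial action.

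The sphere is a retract of $A(*)$. So there are a map $\rho\colon E\to\mathbb S$ of spectra with $C$-action and a class $x\in\pi_0E$ with $\rho(x)=1$.

The Segal conjecture for $C$ says that $\mathbb S^{tC}\simeq\mathbb S^\wedge_p$ [AGM]. Since $p$ is odd, this spectrum has $\pi_1=\pi_2=0$. The norm $\pi_1\mathbb S_{hC}\to\pi_1\mathbb S^{hC}$ is therefore an isomorphism. Using its inverse and the Hurewicz map, define
$$\theta\colon\pi_1E^{\mathbb T}\to\pi_1E^{hC}\xrightarrow{\rho}\pi_1\mathbb S^{hC}\cong\pi_1\mathbb S_{hC}\to H_1(BC;\mathbb Z)=\mathbb Z/p.$$
We show that $\theta$ is surjective.

Let $D=\Sigma^\infty_+\mathbb T$, and let $f\colon D\to E$ be the map of genuine $\mathbb T$-spectra adjoint to $x$. The Wirthmüller equivalence $D^{\mathbb T}\simeq\Sigma\mathbb S$ is the forgetful map followed by the collapse $\mathbb T_+\to S^1$. So there is a class $t\in\pi_1D^{\mathbb T}$ whose underlying Hurewicz image generates $H_1(\mathbb T)$.

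Since $C$ acts freely on $\mathbb T$, we have $D^C\simeq D_{hC}=\Sigma^\infty_+\mathbb T/C$. Under this equivalence the forgetful map $D^C\to D$ is the covering transfer. Let $u\in\pi_1D_{hC}$ correspond to the restriction of $t$. The transfer sends the Hurewicz image of $u$ to a generator of $H_1(\mathbb T)$. So that Hurewicz image generates $H_1(\mathbb T/C)\cong\mathbb Z$.

The composite $D_{hC}\simeq D^C\to D^{hC}$ is the norm. By naturality of the norm, $\theta(f_*t)$ is the Hurewicz image of $(\rho f)_{hC}(u)$.

Equivariant maps from $D$ to $H\mathbb Z$ with the trivial $C$-action are classified by $H^0(\mathbb T/C;\mathbb Z)$. After composition with $\mathbb S\to H\mathbb Z$, both $\rho f$ and the map induced by $\mathbb T\to*$ give the class $1$. So $(\rho f)_{hC}$ induces the same map on integral homology as the classifying map $\mathbb T/C\to BC$. That map is surjective on $H_1$. Hence $\theta(f_*t)$ generates $\mathbb Z/p$.

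Finally, a group of positive dimension contains a circle $\mathbb T$. For $X=*$, the right side of (1.1) at $\mathbb T$ has the summands $A(*)$ and $A(B(\mathbb T/C_n))$ for $n\ge1$. All these spaces are simply connected. By (W1), $\pi_1$ of the sum or of the product is killed by $2$. It cannot surject onto $\mathbb Z/p$. ∎

**Proof of Theorem C(2).** The Mackey functors $M_G(X)\in\mathrm{Sp}_{\pi_0G}$ of §4 are defined for all compact Lie groups. They give a pretheory $\Theta_G(X)=\pi^*M_G(X)$, whose structure maps are equivalences for open subgroups. Put $\widehat A=\Lambda\Theta$.

By Proposition 3.2, $\Theta_G(X)\to\widehat A_G(X)$ is an equivalence on $\Phi^H$ for every open $H\le G$. In particular $\widehat A$ agrees with $A$ on finite groups. In general, the map becomes an equivalence after smashing with $\widetilde E[G^\circ]$. By (E2), the composite
$$M_G(X)(*)\to\Theta_G(X)^G\to\widehat A_G(X)^G\to\big(\widetilde E[G^\circ]\wedge\widehat A_G(X)\big)^G$$
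is an equivalence. By Lemma 4.1, its source is $\bigoplus_{(H)}A(X^H_{hWH})$. ∎
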